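\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[The geometric growth of the braid groups]
{An asymptotic formula for the geometric growth of the braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $n\ge 3$, the asymptotic number of $n$-strand
braids of a given Dynnikov--Wiest complexity. The formula proves two
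conjectures of Jug\'e and evaluates the limits they predict in terms of
the zeros of the Bessel function $J_0$. It also shows that the geometric
growth series of each of these braid groups has the unit circle as a
natural boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect:intro}

When braids on three strands are counted by the geometric complexity
$\|\beta\|$ of Dynnikov and Wiest \cite{DW}, the generating function is
\begin{equation}
\label{eq:B3}
\sum_{\beta\in B_3}z^{\|\beta\|}
=2\,\frac{1+2z^2-z^4}{z^2(1-z^4)}\sum_{l\ge 3}\varphi(l)z^{2l}
+\frac{z^2(1-3z^4)}{1-z^4},
\end{equation}
where $\varphi$ is the Euler totient. This formula is due to Jug\'e
\cite{J}, who also showed that the series is not holonomic. By contrast,
the growth series of $B_3$ for word length in the Artin or the Garside
generators is rational.

Let us recall the definition of the complexity. We fix $n\ge 3$, and
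throughout the paper we write
$$
m=n-1,\qquad d=2n-4=2m-2 .
$$
The braid group $B_n$ is the mapping class group, relative to the boundary,
of the unit disk with punctures $P_0<P_1<\dots<P_m$ on the real axis. For
$1\le j\le m$, let $L_j$ be a vertical chord passing between $P_{j-1}$ and
$P_j$. We call these chords the \emph{walls}. Then $\|\beta\|$ is the least
number of points in which $h([-1,1])$ meets the walls, as $h$ ranges over
the homeomorphisms representing $\beta$. In \cite{DW} the walls are moved
instead of the diameter. This replaces $\beta$ by $\beta^{-1}$ and does not
affect any count \cite{J}. Every wall is crossed an odd number of times, so
we put
\begin{equation}
\label{eq:gnk}
g_{n,k}=\big|\{\beta\in B_n \;:\; \|\beta\|=2k+m\}\big|,
\qquad
\cB_n(z)=\sum_{k\ge 0}g_{n,k}\,z^{2k+m}.
\end{equation}

For $n\ge 4$, the estimates of \cite{J} place $g_{n,k}$ between constant
multiples of $k^{n-2}$ and $k^{2n-4}$. On the basis of computer
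enumeration, Jug\'e made two conjectures there.
\begin{enumerate}
\item[(J1)] The ratio $g_{n,k}/k^{2n-4}$, for $k\ge1$, stays between two
positive constants.
\item[(J2)] There is an integer $\rho_n\ge1$ such that this ratio has a
positive limit along each residue class modulo $\rho_n$.
\end{enumerate}
They lead to a further question:
\emph{what are the period and the limits?}

We prove both conjectures and answer this question. The answer involves
three quantities. The first is the Rayleigh sum
\begin{equation}
\label{eq:Ir}
I_r=\sum_{\nu\ge1}\left(\frac{2}{j_\nu}\right)^{2r},\qquad r\ge 1,
\end{equation}
taken over the positive zeros $j_\nu$ of the Bessel function $J_0$. These
sums are rational, the first few being
$1,\frac12,\frac13,\frac{11}{48},\frac{19}{120}$. The other two are
\begin{equation}
\label{eq:local}
\epsilon=
\begin{cases}
\binom{m}{m/2}\Big/\binom{2m}{m}& m\text{ even},\\[2pt]
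0& m\text{ odd},
\end{cases}
\qquad\quad
E(c)=\prod_{\substack{p\mid m\\ p\text{ odd prime}}}
\frac{1-\mathbf 1_{p\mid c}\;p^{1-d}}{1-p^{-d}}\quad(c\in\bZ).
\end{equation}

\begin{thm}
\label{thm:main}
For every $n\ge3$ we have
$$
g_{n,k}=\big(A_n(k)+o(1)\big)\,k^{2n-4}\qquad(k\to\infty),
$$
where $A_n$ is the positive periodic function
\begin{equation}
\label{eq:main}
A_n(k)=\frac{1}{d!}\left(\frac{2}{\pi}\right)^{d}\binom{2m}{m}\;
\frac{1+(-1)^k\epsilon}{m}\;\sum_{r=1}^{m-1}I_r\,I_{m-r}\,E(k-r).
\end{equation}
In particular, {\rm(J1)} and {\rm(J2)} hold. The least period of $A_n$ is
the product of the distinct primes dividing $n-1$, and its mean value is
\begin{equation}
\label{eq:mean}
\overline{A}_n=\binom{2n-2}{n-1}\,\frac{I_{n-1}}{(2n-4)!}
\left(\frac{2}{\pi}\right)^{2n-4}.
\end{equation}
\end{thm}

\begin{rem}
\begin{enumerate}
\item Mirzakhani's theorem \cite{Mir} and its extensions (see \cite{ES})
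count a mapping class group orbit in a large \emph{ball}, whereas
$g_{n,k}$ is the size of a \emph{sphere}. The two problems are linked by
twisting along the boundary of the disk, which turns a sphere of braids
into a ball of curves subject to a congruence condition.

\item We therefore need the distribution of simple closed curves among the
residue classes of a train track lattice (Theorem~\ref{thm:residue}). The
method of identifying a weak limit of counting measures by ergodicity is
Mirzakhani's. Delecroix, Goujard, Zograf and Zorich applied it to lattice
points in strata of differentials and to meanders \cite{DGZZ1,DGZZ2}. We
carry it out on a congruence cover of a stratum. The argument gives no
rate of convergence.
\end{enumerate}
\end{rem}

No exact formula like \eqref{eq:B3} is available to us for $n\ge4$.
Nevertheless, the power of $\pi$ in \eqref{eq:mean} is enough to extend
Jug\'e's non-holonomicity theorem to any number of strands.

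\begin{thm}
\label{thm:boundary}
For every $n\ge3$, the unit circle is a natural boundary of $\cB_n(z)$.
Hence $\cB_n(z)$ is not rational, algebraic or holonomic.
\end{thm}

Section~\ref{sect:model} encodes braids and curves by lattice points. In
Section~\ref{sect:unwinding} we unwind a braid diagram and close it up to a
simple closed curve. The distribution of these curves in residue classes is
found in Section~\ref{sect:residue}. The Bessel function enters in
Section~\ref{sect:LT}, through the Laplace transform of the volumes of the
relevant cones. Section~\ref{sect:consequences} contains the proofs of the
two theorems, and the appendix lists the limits for small $n$. All implied
constants may depend on $n$.

\section{The combinatorial model of the braid group}
\label{sect:model}

The coordinates in this section are a variant of those of Dynnikov \cite{D}
for closed curves and of Jug\'e \cite{J} for braids. The walls cut the disk
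into strips numbered $0,\dots,m$, with $P_i$ in strip $i$. Strips $0$ and
$m$ are called \emph{outer}, and the others \emph{inner}.

\begin{Def}
\label{def:pattern}
Take nonnegative integers $x_1,\dots,x_m$ of the same parity, and
nonnegative integers $u_i,v_i$ such that
$$
u_i+v_i=\min(x_i,x_{i+1}),\qquad 1\le i\le m-1 .
$$
Mark $x_j$ points on $L_j$. In the inner strip $i$, join the $u_i$ highest
points of $L_i$ to the $u_i$ highest points of $L_{i+1}$ by strands passing
above $P_i$. Join the $v_i$ lowest points of the two walls by strands
passing below $P_i$. The remaining $|x_i-x_{i+1}|$ points lie on a single
wall, and we join them in pairs by nested \emph{loops} around $P_i$.

If $x_j=2y_j$, fill the outer strips with nested loops around $P_0$ and
$P_m$. The result $\gamma$ is a \emph{closed pattern}, of \emph{weight}
$|\gamma|=y_1+\dots+y_m$.

If $x_j=2s_j+1$, join $-1$ by a \emph{tail} either to the highest point of
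$L_1$, passing above $P_0$, or to its lowest point, passing below $P_0$.
The tail is called \emph{high} or \emph{low} accordingly. Join $+1$ to
$L_m$ by a high or a low tail in the same way, and complete the outer
strips with nested loops. The result is an \emph{open pattern}, of
\emph{weight} $s_1+\dots+s_m$. It is \emph{regular} if $x_i\ne x_{i+1}$ for
$1\le i\le m-1$ and the $d$ numbers $u_i,v_i$ are positive and pairwise
distinct.
\end{Def}

A closed pattern is a union of disjoint simple closed curves. An open
pattern consists of one arc and possibly some closed curves.

\begin{lem}
\label{lem:model}
The number of connected regular open patterns of weight $k$ is
$g_{n,k}+O(k^{d-1})$.
\end{lem}

\begin{proof}
A \emph{curve diagram} is a simple arc from $-1$ to $+1$, otherwise in the
interior of the disk, that passes through all the punctures. We use the
following standard facts \cite{FGRRW,J}. The group $B_n$ acts freely and
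transitively on isotopy classes of curve diagrams. A diagram transverse to
the walls meets them minimally if and only if it is \emph{tight}, that is,
every closed bigon that it forms with a wall contains a puncture. Each
isotopy class has a tight representative, unique up to an isotopy
preserving the walls.

Let a tight diagram cross $L_j$ in $x_j$ points, and put $x_0=x_{m+1}=1$.
An arc of the diagram in strip $i$ with both ends on the same wall either
encloses $P_i$ or passes through it. Hence all such arcs are based on one
wall and are nested, and there are $|x_i-x_{i+1}|/2$ of them. If there is
at least one, then the innermost passes through $P_i$, and we push it
outward so that it becomes a loop around $P_i$. This gives a bijection
between tight diagrams and connected open patterns, both subject to
$x_i\ne x_{i+1}$ for $0\le i\le m$. Regular patterns satisfy this
condition, because $u_i,v_i\ge1$ forces $x_j\ge3$ for $1\le j\le m$.

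It remains to count the exceptions. A tight diagram with $2k+m$ crossings,
or an open pattern of weight $k$, is determined up to a bounded number of
choices by $d$ integers of size $O(k)$. These are $x_1,\dots,x_{m-1}$ and,
for each inner strip, the number of strands that cross it above the
puncture. An equality $x_i=x_{i+1}$, or any other failure of regularity,
places these integers on one of a bounded number of affine hyperplanes.
This leaves $O(k^{d-1})$ possibilities.
\end{proof}

Now shrink the boundary of the disk to one more puncture. We obtain a
sphere $S$ with $m+2$ labeled punctures, whose space $\MF$ of measured
foliations has dimension $d$. We say that a train track $\tau$ on $S$ is
\emph{maximal} if it admits positive weights and its complementary regions
are $m+2$ once-punctured monogons and $m-2$ trigons. The integer solutions
of its switch conditions then form a lattice $\Lambda_\tau$ of rank $d$.
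The positive real solutions form an open cone $C_\tau$, which is a chart of
$\MF$. The multicurves in this chart are exactly the points of
$\Lambda_\tau\cap C_\tau$. The transition maps between charts are piecewise
linear, and each linear piece is an isomorphism of lattices. We refer to
\cite{PH} for these facts. Volume on $C_\tau$ is normalized so that
$\Lambda_\tau$ has covolume one.

For $1\le r\le m-1$, the closed patterns with $u_r=0$ have coordinates
$y_1,\dots,y_m$ and $(u_i)_{i\ne r}$. Put
\begin{equation}
\label{eq:Cr}
C_r=\big\{(y,u)\in\bR^m\times\bR^{m-2}\;:\;y_j>0,\quad
0<u_i<2\min(y_i,y_{i+1})\text{ for }i\ne r\big\}.
\end{equation}
The hyperplanes $y_i=y_{i+1}$ cut $C_r$ into finitely many open cones. On
each of them, collapsing parallel arcs to a branch and each wall to a
switch produces a train track $\tau$. Its branch weights are $y_1$, $y_m$,
the numbers $|y_i-y_{i+1}|$ and $v_i$, and the $u_i$ with $i\ne r$. Thus
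the cone is $C_\tau$, and $\Lambda_\tau=\bZ^d$ in the coordinates $(y,u)$.

This track is maximal. There is a monogon around each $P_i$, which we also
denote by $P_i$. For $1\le i\le m-1$ and $i\ne r$, there is a trigon $Z_i$
bounded by the loop, the upper strand and the lower strand of strip $i$. In
strip $r$ the upper strand is missing, and the corresponding region $Z_r$
is the monogon around the new puncture.

\section{Reduction to the number of simple closed curves}
\label{sect:unwinding}

For $1\le r\le m-1$, let $N_r(k)$ be the number of connected closed
patterns $\gamma$ such that
\begin{equation}
\label{eq:Nr}
u_r=0,\qquad |\gamma|\le k,\qquad |\gamma|\equiv k-r \pmod m .
\end{equation}

\begin{thm}
\label{thm:unwinding}
We have
\begin{equation}
\label{eq:unwinding}
g_{n,k}=4\sum_{r=1}^{m-1}N_r(k)+O(k^{d-1}).
\end{equation}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:model}, it suffices to count connected regular open
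patterns of weight $k$. Suppose that both tails are high. Since all
$u_i\ge1$, the arc runs along the top and meets every wall once. As
$x_1\ge3$, the pattern is disconnected. The same holds if both tails are
low.

Reflection in the real axis exchanges the two remaining types, so we may
assume that the left tail is high and the right tail is low. Rotation by
$\pi$ preserves this type and exchanges $u_i$ with $v_{m-i}$, so we may
also assume that the smallest of the numbers $u_i,v_i$ is one of the $u_i$.
These two reductions account for the factor $4$. Fix $r$, and consider the
patterns for which the smallest number is $w=u_r$.

We first unwind the pattern. As long as all $u_i,v_i$ are positive, the
left tail continues along the highest strands to $L_m$, and then along the
outermost loop around $P_m$ to the second lowest point of $L_m$. Likewise,
the right tail continues along the lowest strands and the outermost loop
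around $P_0$ to the second highest point of $L_1$. Erase these two end
segments of the arc. Then join the loose end on $L_1$ to $-1$, and the
loose end on $L_m$ to $+1$. We obtain an open pattern of the same type and
with the same number of components, whose coordinates are
$$
(x_j-2,\;u_i-1,\;v_i-1).
$$
After $w$ such steps we have $u_r=0$, and the other $u_i$ and all the $v_i$
are still positive.

Next we close up the arc. The left tail now continues along the highest
strands as far as the highest point of $L_r$. Erase this initial segment,
which leaves a loose end just inside strip $r$. Extend the right tail over
the loops around $P_m$, lead it along the top of the disk across
$L_m,\dots,L_{r+1}$, and attach it to the loose end. If $x_r>x_{r+1}$, the
outermost loop of strip $r$ becomes a strand passing below $P_r$. If
$x_r<x_{r+1}$, the highest strand of strip $r$ becomes a new outermost
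loop. In either case the number of components is unchanged, and the result
is a closed pattern $\gamma$. In terms of the original open pattern, its
coordinates $(y,u')$ are
\begin{equation}
\label{eq:map}
y_j=\begin{cases}s_j-w& j\le r,\\ s_j-w+1& j>r,\end{cases}
\qquad
u_i'=\begin{cases}u_i-w-1& i<r,\\ 0& i=r,\\ u_i-w+1& i>r.\end{cases}
\end{equation}
Moreover, $v_i'=v_i-w$ for $i\neq r$, and $v_r'=v_r-w\pm1$. In particular,
\begin{equation}
\label{eq:weight}
|\gamma|=k-r-m(w-1),
\end{equation}
so $\gamma$ satisfies \eqref{eq:Nr}.

Conversely, let $\gamma$ satisfy \eqref{eq:Nr}. Then \eqref{eq:weight}
determines an integer $w\ge1$, and \eqref{eq:map} determines $(s,u)$. Hence
our map is injective. The data $(s,u)$ define a regular open pattern with
smallest number $u_r$ whenever $|y_i-y_{i+1}|\ge2$ for all $i$ and the
numbers $u_i',v_i'$ differ pairwise by at least $3$. The closed patterns
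that fail this test lie on a bounded number of affine hyperplanes of
$\bR^d$, and their coordinates are $O(k)$. There are $O(k^{d-1})$ of them.
\end{proof}

\section{Simple closed curves in residue classes}
\label{sect:residue}

We start from the known density of simple closed curves among multicurves.
Below, a simple closed curve always has multiplicity one.

\begin{thm}[\cite{Mir,AEZ,DGZZ2,DGZZ3}]
\label{thm:Mir}
Let $\tau$ be a maximal track on $S$, and let $U\subset C_\tau$ be bounded
and Jordan measurable. Fix a partition of the punctures into two sets of
sizes $j$ and $m+2-j$, where $2\le j\le m$. As $k\to\infty$, the number of
simple closed curves in $kU$ that induce this partition is
\begin{equation}
\label{eq:Mir}
\left(\frac{2}{\pi^2}\right)^{m-1}\binom{m-2}{j-2}\vol(U)\,k^d+o(k^d).
\end{equation}
\end{thm}

The existence of the densities, and their proportionality to
$\binom{m-2}{j-2}$, are due to Mirzakhani \cite[Section~6]{Mir}. Their sum
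over all partitions is
\begin{equation}
\label{eq:delta}
\delta=\frac12\binom{2m}{m}\left(\frac{2}{\pi^2}\right)^{m-1}.
\end{equation}
This number is computed in \cite{DGZZ2} from the volume formula of
\cite{AEZ}, and \cite{DGZZ3} identifies such volume ratios with
Mirzakhani's frequencies.

Let $\tau$ be a maximal track. An element of $\Lambda_\tau/2\Lambda_\tau$
is a cycle modulo $2$ on the sphere. It therefore colors the $2m$
complementary regions of $\tau$ black and white, with the color changing
exactly across the branches of odd weight. We regard colorings up to
exchange of the two colors. The coloring determines the class, because an
integer solution with all weights even lies in $2\Lambda_\tau$.

\begin{Def}
A coloring is \emph{balanced} if each color contains two more monogons than
trigons. For an even integer $N\ge2$, a class in
$\Lambda_\tau/N\Lambda_\tau$ is \emph{primitive} if it is nonzero modulo
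every prime divisor of $N$. It is \emph{admissible} if it is primitive and
its coloring is balanced.
\end{Def}

If we reverse the colors of all the trigons, the balanced colorings become
exactly the colorings with $m$ regions of each color. Thus there are
$\frac12\binom{2m}{m}$ of them.

The class of a simple closed curve $\gamma\in C_\tau$ is admissible.
Indeed, a multicurve divisible by a prime is disconnected. Moreover,
$\gamma$ bounds two disks in the sphere, one of each color. In the
Euler--Poincar\'e formula for such a disk, a monogon contributes $\frac12$,
a trigon contributes $-\frac12$, and the total is $1$.

\begin{thm}
\label{thm:residue}
Let $\tau$ and $U$ be as in Theorem~\ref{thm:Mir}, and let $N$ be even.
Every balanced coloring comes from a class in
$\Lambda_\tau/2\Lambda_\tau$. If $M$ denotes the number of admissible
classes modulo $N$, then each of them contains
$$
\frac{\delta}{M}\vol(U)\,k^d+o(k^d)
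$$
of the simple closed curves in $kU$.
\end{thm}

For the proof, let $\cQ$ be the moduli space of quadratic differentials on
the Riemann sphere with $m+2$ labeled simple poles and $m-2$ labeled simple
zeros. It is a $\bC^*$-bundle over $\mathcal M_{0,2m}$. A point of $\cQ$
determines a double cover $\Sigma$, branched at these $2m$ points, and a
holomorphic form $\omega$ on $\Sigma$ whose square is the pullback of the
differential. The genus of $\Sigma$ is $m-1$. Write
$$
[\omega]=2(a+ib),\qquad a,b\in H^1(\Sigma;\bR)\cong\bR^d .
$$
We use the following classical results.
\begin{enumerate}
\item[(i)] The pair $(a,b)$ is a system of local coordinates on $\cQ$. The
group $SL_2(\bR)$ acts on $\cQ$, linearly in $(a,b)$, and preserves
Lebesgue measure and the area of the differential. The set of differentials
of area at most $R$ has finite measure for every $R$ \cite{Mas1,V}.

\item[(ii)] The monodromy group of $H^1(\Sigma;\bZ)$ over $\cQ$ is the
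level two subgroup $\Gamma(2)\subset Sp_d(\bZ)$. This is A'Campo's theorem
on the pure braid group \cite{AC}, together with the fact that a loop in
the fiber $\bC^*$ acts by $-1$. The group $\Gamma(2)$ is transitive on the
primitive integer vectors with a given reduction modulo $2$. Hence it is
transitive on the primitive classes modulo $N$ with a given reduction
modulo $2$.

\item[(iii)] In a unitary representation of $SL_2(\bR)$, a vector fixed by
a unipotent one-parameter subgroup is fixed by the whole group \cite{Mo}.

\item[(iv)] Every measured foliation on $S$ is the vertical foliation of an
integrable quadratic differential \cite{HM,G}. For almost every foliation,
this differential has simple zeros and a pole at every puncture
\cite{Mas1}.
\end{enumerate}
The use of (iii) below follows Masur's proof that the mapping class group
acts ergodically on $\MF$ \cite{Mas2}.

\begin{proof}[Proof of Theorem~\ref{thm:residue}]
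\emph{Step 1: period charts.} Triangulate a differential in $\cQ$ by saddle
connections, with the zeros and poles as vertices. The triangulation
persists on a small product chart $X\times Y$ of pairs $(a,b)$. The
preimage of an edge $e$ is a closed cycle $\hat e$ on $\Sigma$, and the
horizontal width of $e$ is $|a(\hat e)|$. Away from the finitely many
hyperplanes $a(\hat e)=0$, the vertical foliation is carried by the maximal
track dual to the triangulation, with these widths as weights. The monogons
of this track contain the poles, and its trigons contain the zeros. The
cycles $\hat e$ generate $H_1(\Sigma;\bZ)$, so the lattice of the track is
$H^1(\Sigma;\bZ)$. Thus, off these hyperplanes, $a$ is a train track
coordinate.

Call a lattice point $a\in kX$ \emph{simple} if the corresponding vertical
foliation is a simple closed curve. For $\xi\in H^1(\Sigma;\bZ/N)$, let
$\mu_{k,\xi}$ be the measure on $X$ that puts mass $k^{-d}$ at $a/k$ for
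each simple $a\equiv\xi\pmod N$. The lattice points on the exceptional
hyperplanes have total mass $O(1/k)$ and may be ignored.

\emph{Step 2: limits are locally constant.} The measure $\mu_{k,\xi}$ is
dominated by the rescaled counting measure of the full lattice, which tends
to Lebesgue measure. Using a countable atlas, we can therefore extract from
any sequence $k\to\infty$ a subsequence along which
$$
\mu_{k,\xi}\longrightarrow f(a,\xi)\,da,\qquad 0\le f\le 1,
$$
weakly in every chart and for every $\xi$. Simplicity is a property of the
differential itself, and changes of period coordinates are integral linear
maps. So the densities agree on overlaps. They define a bounded measurable
function $f$ on the finite cover $\cQ_N\to\cQ$ with fiber
$H^1(\Sigma;\bZ/N)$.

By construction, $f$ is locally independent of $b$. In particular it is
invariant under the flow $(a,b)\mapsto(a,b+ta)$. By (i), it is square
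integrable on the invariant subset of $\cQ_N$ where the area is at most
$R$. Applying (iii) for every $R$, we see that $f$ is invariant under
$SL_2(\bR)$. The rotation $(a,b)\mapsto(-b,a)$ now shows that $f$ is also
locally independent of $a$. Hence $f$ is almost everywhere constant on each
component of $\cQ_N$.

\emph{Step 3: the constants.} The function $f$ vanishes on the classes that
are not admissible. By (ii), its value on an admissible class depends only
on the coloring of the $2m$ labeled points. Permuting the labels of the
zeros preserves simplicity. So this value depends only on the induced
partition of the poles.

A partition with parts of sizes $j$ and $m+2-j$ is induced by exactly
$\binom{m-2}{j-2}$ balanced colorings, and these are permuted transitively
by relabeling the zeros. Comparing with \eqref{eq:Mir}, we find that every
balanced coloring occurs, with total density $(2/\pi^2)^{m-1}$. This does
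not depend on $j$. All nonzero classes modulo $2$ have the same number of
primitive lifts modulo $N$. Therefore $f$ takes the same value on all
admissible classes, and these values add up to $\delta$. The limit does not
depend on the subsequence, so the measures $\mu_{k,\xi}$ converge.

\emph{Step 4: an arbitrary maximal track.} By (iv) and Step~1, almost every
point of $C_\tau$ has a neighborhood that is identified with an open subset
of some $X$ by an isomorphism of lattices. On this neighborhood, the simple
closed curves are equidistributed among the primitive lifts of a certain
set of $\frac12\binom{2m}{m}$ classes in $\Lambda_\tau/2\Lambda_\tau$. Each
of these classes contains a simple closed curve, so it gives a balanced
coloring of the regions of $\tau$. Distinct classes give distinct
colorings, and there are only $\frac12\binom{2m}{m}$ balanced ones. Hence
every balanced coloring occurs, and the primitive lifts in question are
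exactly the admissible classes.

This proves the required weak convergence on an open subset of $C_\tau$ of
full measure. Domination by the lattice counting measure extends it to
every bounded Jordan measurable set $U$.
\end{proof}

We apply the theorem to the cones \eqref{eq:Cr}. Define
\begin{equation}
\label{eq:Vr}
V_r=\vol\{(y,u)\in C_r\;:\;y_1+\dots+y_m\le1\}.
\end{equation}

\begin{cor}
\label{cor:Nr}
For $1\le r\le m-1$ we have
$$
N_r(k)=\delta\,V_r\;\frac{1+(-1)^k\epsilon}{m}\;E(k-r)\;k^d+o(k^d).
$$
\end{cor}

\begin{proof}
Apart from $O(k^{d-1})$ exceptions, the patterns counted by $N_r(k)$ lie in
the cones $C_\tau$ that make up $C_r$. Fix one of these cones, take $N=2m$,
and let $\xi$ be a uniformly random admissible class. Write $|\xi|$ for the
value of the linear form $y_1+\dots+y_m$ on $\xi$. By
Theorem~\ref{thm:residue}, it is enough to show that
\begin{equation}
\label{eq:prob}
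\operatorname{Prob}\big(|\xi|\equiv c \bmod m\big)
=\frac{1+(-1)^{c+r}\epsilon}{m}\,E(c),
\end{equation}
and then to put $c=k-r$. By the Chinese remainder theorem, the reductions
of $\xi$ modulo powers of different primes are independent.

Let $p$ be an odd prime divisor of $m$, and let $p^e$ divide $m$ exactly.
There are $p^{ed}(1-p^{-d})$ primitive vectors modulo $p^e$. The congruence
$|\xi|\equiv c\pmod{p^e}$ has $p^{e(d-1)}$ solutions. If $p\mid c$, then
$p^{(e-1)(d-1)}$ of them are imprimitive, and otherwise none are. So the
probability at $p$ is $p^{-e}$ times the factor of $E(c)$ at $p$. This
proves \eqref{eq:prob} for odd $m$.

Now let $m$ be even, and let $2^e$ divide $m$ exactly. Given $\xi$ modulo
$2$, the value $|\xi|$ modulo $2^e$ is uniform among the residues of the
appropriate parity. It remains to prove that $(-1)^{|\xi|}$ has mean value
$(-1)^r\epsilon$. Let $\chi$ be the coloring of $\xi$, with values in
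$\bZ/2$. The regions $P_i$ and $Z_i$ are separated by a branch of weight
$|y_i-y_{i+1}|$. Hence
$$
|\xi|=m\,y_m+\sum_{i=1}^{m-1}i\,(y_i-y_{i+1})
\equiv\sum_{\substack{1\le i\le m-1\\ i\text{ odd}}}
\big(\chi(P_i)+\chi(Z_i)\big)\pmod 2 .
$$
Let $T$ be the set of the $m$ regions in the last sum. It contains $m/2$
trigons if $r$ is even, and $m/2-1$ trigons if $r$ is odd. Reversing the
colors of all trigons thus multiplies $(-1)^{\sum_T\chi}$ by
$(-1)^{m/2+r}$. After this reversal, and a random choice of which color is
black, the black regions form a uniformly random $m$-element subset of the
$2m$ regions. The mean value of $(-1)^{|\xi|}$ is therefore
$$
(-1)^{m/2+r}\;\frac{[t^m]\,(1-t)^m(1+t)^m}{\binom{2m}{m}}
=(-1)^r\,\frac{\binom{m}{m/2}}{\binom{2m}{m}}=(-1)^r\epsilon .
$$
This proves \eqref{eq:prob} for even $m$.
\end{proof}

\section{The Laplace transform of the volumes}
\label{sect:LT}

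The condition $y_1+\dots+y_m\le1$ in \eqref{eq:Vr} couples all the walls.
The Laplace transform removes this coupling, and the integral then splits
at strip $r$. We first evaluate the two factors. The recursion
\eqref{eq:Rayleigh} for the Rayleigh sums is classical \cite{K}.

\begin{lem}
\label{lem:Bessel}
For $r\ge1$ we have
\begin{equation}
\label{eq:chain}
\int_{\bR_+^r}e^{-(y_1+\dots+y_r)}\prod_{i=1}^{r-1}\min(y_i,y_{i+1})\;dy=I_r .
\end{equation}
The numbers $I_r$ are rational, and they are determined by
\begin{equation}
\label{eq:Rayleigh}
I_1=1,\qquad r\,I_r=\sum_{l=1}^{r-1}I_l\,I_{r-l}\quad(r\ge2).
\end{equation}
\end{lem}

\begin{proof}
The operator
$$
(K\psi)(y)=\int_0^\infty\min(y,y')\,e^{-y'}\psi(y')\,dy'
$$
has norm at most $1$ on bounded continuous functions, and the left-hand
side of \eqref{eq:chain} is $\int_0^\infty e^{-y}(K^{r-1}1)(y)\,dy$. For
$|t|<1$, the function $\psi_t=\sum_{r\ge0}t^rK^r1$ is the unique bounded
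solution of $\psi=1+tK\psi$. Put
$$
\Phi(t)=J_0(2\sqrt t)=\sum_{l\ge0}\frac{(-t)^l}{l!^2}
=\prod_{\nu\ge1}\left(1-\frac{4t}{j_\nu^2}\right).
$$
For $l\ge1$, the operator $K$ maps $e^{-(l-1)y}$ to $(1-e^{-ly})/l^2$.
Hence $tK$ maps $\Phi(te^{-y})$ to $\Phi(te^{-y})-\Phi(t)$. It follows that
$\psi_t(y)=\Phi(te^{-y})/\Phi(t)$ for small $t$. Since $(t\Phi')'=-\Phi$,
the generating function of the integrals \eqref{eq:chain} is
$$
F(t)=t\int_0^\infty e^{-y}\psi_t(y)\,dy
=\frac{1}{\Phi(t)}\int_0^t\Phi(t')\,dt'
=-\frac{t\,\Phi'(t)}{\Phi(t)}
=\sum_{r\ge1}I_r\,t^r .
$$
The last equality comes from the product formula. The same differential
equation gives $tF'=t+F^2$, which is \eqref{eq:Rayleigh}.
\end{proof}

\begin{prop}
\label{prop:volume}
For $1\le r\le m-1$ we have
$$
V_r=\frac{2^{m-2}}{d!}\,I_r\,I_{m-r}.
$$
\end{prop}

\begin{proof}
The part of $C_r$ where $y_1+\dots+y_m\le t$ has volume $V_r\,t^d$. Taking
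the Laplace transform and integrating out the $u_i$, we obtain
$$
d!\,V_r=\int_{C_r}e^{-(y_1+\dots+y_m)}\,dy\,du
=\int_{\bR_+^m}e^{-(y_1+\dots+y_m)}
\prod_{\substack{1\le i\le m-1\\ i\ne r}}2\min(y_i,y_{i+1})\;dy .
$$
No factor connects $y_r$ with $y_{r+1}$. So the last integral is $2^{m-2}$
times the product of two integrals of the form \eqref{eq:chain}, in $r$ and
in $m-r$ variables.
\end{proof}

\section{Consequences of the counting formula}
\label{sect:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Substitute Corollary~\ref{cor:Nr} and Proposition~\ref{prop:volume} into
\eqref{eq:unwinding}. By \eqref{eq:delta},
$$
4\,\delta\cdot2^{m-2}=\binom{2m}{m}\left(\frac2\pi\right)^{d},
$$
and \eqref{eq:main} follows. Since $0\le\epsilon<1$ and $d\ge2$, the
function $A_n$ is positive. It depends only on the residues of $k$ modulo
the primes dividing $m$. This proves (J2). The $k$-th power of the first
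Artin generator has complexity $2k+m$, so $g_{n,k}\ge1$ for all $k$, and
(J1) follows too.

The factor $1+(-1)^k\epsilon$ has mean value $1$, and so does the factor of
$E(k-r)$ at each odd prime. These factors depend on $k$ modulo different
primes. Together with \eqref{eq:Rayleigh}, this gives \eqref{eq:mean}.

It remains to show that every prime $p\mid m$ divides the least period. If
$p$ did not divide it, then $A_n$ would have the same mean value on all
residue classes $k\equiv c\pmod p$. For $p=2$ these mean values are
$\overline A_n(1\pm\epsilon)$, and they differ because $m$ is even. For odd
$p$ they are
$$
\overline A_n\;\frac{1-W(c)\,p^{1-d}}{1-p^{-d}},
\qquad\text{where}\quad
W(c)=\sum_{\substack{1\le r\le m-1\\ r\equiv c\bmod p}}w_r,
\quad w_r=\frac{I_rI_{m-r}}{m\,I_m}.
$$
By \eqref{eq:Ir}, $w_r$ is a sum of positive exponential functions of $r$,
so it is convex in $r$. Add the inequalities $w_{r-1}+w_{r+1}\ge2w_r$ over
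the multiples $r$ of $p$ with $0<r<m$. The result is
$$
W(1)+W(-1)\ge 2W(0)+w_1+w_{m-1}>2W(0).
$$
Hence $W$ is not constant, and $p$ divides the least period.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
By Theorem~\ref{thm:main}, the series $\cB_n(z)$ has radius of convergence
$1$, and $\sum_{k\le K}g_{n,k}\sim\overline A_nK^{d+1}/(d+1)$. Abel
summation gives
\begin{equation}
\label{eq:Abel}
\lim_{z\to1^-}(1-z^2)^{d+1}\cB_n(z)=d!\,\overline A_n
=\binom{2m}{m}I_m\left(\frac2\pi\right)^d .
\end{equation}
This limit is irrational, since $I_m$ is a positive rational number and
$\pi$ is transcendental. A rational function with integer Taylor
coefficients belongs to $\bQ(z)$, and for such a function a finite limit
of the form \eqref{eq:Abel} is rational. So $\cB_n(z)$ is not a rational
function.

The P\'olya--Carlson theorem \cite{C} states that a power series with
integer coefficients and radius of convergence $1$ either is rational or
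has the unit circle as a natural boundary. Thus the second alternative
holds. Finally, a holonomic function, and in particular an algebraic one,
has only finitely many singular points.
\end{proof}

\appendix
\section{Examples}
\label{sect:examples}

For three strands, \eqref{eq:main} gives
$$
A_3(k)=\frac{8}{\pi^2}\quad(k\text{ even}),\qquad
A_3(k)=\frac{4}{\pi^2}\quad(k\text{ odd}).
$$
We can compare this with Jug\'e's formula \eqref{eq:B3}, which was not used
in the proof. It yields
$$
g_{3,k}=4\sum_{\substack{l\le k+1\\ l\equiv k+1\bmod 2}}\varphi(l)+O(k).
$$
The sums of $\varphi(l)$ over odd and over even $l\le k$ are asymptotic to
$2k^2/\pi^2$ and $k^2/\pi^2$, respectively, so the two results agree.

For four strands the period is $3$, and
$$
A_4(k)=\frac{9}{2\pi^4}\quad(3\mid k),\qquad
A_4(k)=\frac{53}{12\pi^4}\quad(3\nmid k).
$$
For five strands the period is $2$, and
$$
A_5(k)=\frac{209}{135\pi^6}\quad(k\text{ even}),\qquad
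A_5(k)=\frac{176}{135\pi^6}\quad(k\text{ odd}).
$$
For six strands the period is $5$, and the mean value is
$\overline A_6=19/(75\pi^8)$.

\end{document}
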